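\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A short proof of the CR transversality of\\ holomorphic maps into hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a holomorphic map taking a Levi non-degenerate hypersurface
$M_\ell\subset\C^n$ of signature $\ell>0$ into the hyperquadric
$H^N_\ell\subset\C^N$. Then $F$ is a CR transversal local embedding, unless it
takes an open subset of $\C^n$ into $H^N_\ell$. This was proved by Huang and
Zhang for $N-n<\frac{n-1}{2}$, and by Huang, Zhang and Zhu for all $N$. We give a
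short, self-contained proof for all $N$. It rests on a dimension count for
polynomials on the complex $\ell$-planes contained in $H^n_\ell$, and it uses no
rigidity or regularity theorem.
\end{abstract}

\section{Introduction and the main theorem}

Let $M_1\subset\C^n$ and $M_2\subset\C^N$ be real hypersurfaces, $3\le n\le N$,
and consider a map $F$, holomorphic near $M_1$, with $F(M_1)\subset M_2$. One
calls $F$ \emph{CR transversal} at $p\in M_1$ when
\[
T^{(1,0)}_{F(p)}M_2+dF\big(T^{(1,0)}_p\C^n\big)=T^{(1,0)}_{F(p)}\C^N .
\]
If $\tilde\rho$ is a defining function of $M_2$, this says that
$\p(\tilde\rho\circ F)(p)\neq0$.

For non-constant maps between strongly pseudoconvex hypersurfaces, transversality
is a consequence of the Hopf lemma. For the case $n=N$, see Baouendi--Rothschild
\cite{BR} and Ebenfelt--Rothschild \cite{ER}. For $N>n$, general sufficient
conditions were found by Baouendi--Ebenfelt--Rothschild \cite{BER} and
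Ebenfelt--Son \cite{ES}. The model hypersurfaces with indefinite Levi form are
the hyperquadrics
\[
H^n_\ell=\{(z,w)\in\C^{n-1}\times\C:\ \Im w=|z|_\ell^2\}.
\]
Here, for tuples of any length at least $\ell$, we put
$\langle a,b\rangle_\ell=\sum_j\epsilon_ja_jb_j$ and
$|a|^2_\ell=\langle a,\bar a\rangle_\ell$, with $\epsilon_j=-1$ for $j\le\ell$
and $\epsilon_j=1$ for $j>\ell$.

Baouendi and Huang \cite{BH} deduced from their super-rigidity theorem that a map
from $H^n_\ell$ into $H^N_\ell$, $0<\ell\le\frac{n-1}2$, is either CR transversal
or takes an open subset of $\C^n$ into $H^N_\ell$. They conjectured the same
alternative for any two real analytic Levi non-degenerate hypersurfaces of equal
positive signature. When the target is a hyperquadric, Huang and Zhang proved it
at non-umbilical points for $N=n+1$ \cite{HZ1}, and then at all points for
$N-n<\frac{n-1}2$ \cite{HZ2}. Huang and Zhu \cite{HZhu} reached $N-n<n-1$.
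Recently Huang, Zhang and Zhu \cite{HZZ} removed the restriction on $N$, and
showed that the conjecture fails for general targets.

The purpose of this note is to give an elementary proof of the following theorem.

\begin{theorem}\label{main}
Let $M_\ell\subset\C^n$ be a Levi non-degenerate hypersurface of class $C^2$ and
signature $\ell$, with $0\in M_\ell$ and $0<\ell\le\frac{n-1}{2}$. Let $U$ be a
connected neighborhood of $0$, and let $F:U\to\C^N$, $N\ge n$, be holomorphic with
\[
F(M_\ell\cap U)\subset H^N_\ell,\qquad F(U)\not\subset H^N_\ell .
\]
Then $F$ is CR transversal at $0$, and it is a CR embedding of a neighborhood of
$0$ in $M_\ell$ into $H^N_\ell$.
\end{theorem}

This contains both main theorems of \cite{HZ2}; in the second one, the embedding
can be taken to be $F$ itself. For smooth $M_\ell$ it is the main theorem of
\cite{HZZ}, so what is new here is the proof.

The argument of \cite{HZ2} bounds all jets of a sequence of normalized maps, and
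then applies a convergence theorem for formal maps \cite{MMZ} and a rigidity
theorem \cite{EHZ}. The argument of \cite{HZZ} is much shorter. It uses a Witt
decomposition and hyperbolic dilations of the target to make the rescaled maps
converge to a map between hyperquadrics. It then invokes the theorem of \cite{BH}
for the limit, and a theorem of Malgrange to treat smooth $M_\ell$.

Like \cite{HZZ}, we pass to the lowest weighted part of the mapping equation.
However, we rescale only the function $\tilde\rho\circ F$, so no maps need to
converge. The limit is a polynomial, and this allows us to replace the theorem of
\cite{BH} by a direct count. On each complex $\ell$-plane in $H^n_\ell$, a
certain space of polynomials has dimension at most $\ell+1$. It contains $1$, and
it contains $\beta\lambda^k$ for every affine function $\lambda$, where $k\ge1$
and the polynomial $\beta\ne0$ are fixed. This forces $\beta$ to be constant and
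$k$ to be $1$, and the theorem follows.

Two further ideas are borrowed. The study of maps through the inertia of
Hermitian coefficient matrices is familiar from D'Angelo--Lebl \cite{DL} and
Grundmeier--Lebl--Vivas \cite{GLV}. The restriction of a map to the linear
subspaces contained in a hyperquadric is used by Ng \cite{Ng} and Gao--Ng
\cite{GN} to prove rigidity theorems. No result from any of the cited papers is
needed below.

Section 2 reduces the problem to polynomial maps, Section 3 contains the dimension
count, and Section 4 completes the proof.

\section{Notation and a rescaling procedure}

Write $Z=(z,w)\in\C^{n-1}\times\C$ and $\rho=|z|_\ell^2-\Im w$. For a holomorphic
map $F=(f,g)$ with values in $\C^m\times\C$, $m\ge\ell$, put
\[
\rho_F=|f|_\ell^2-\Im g .
\]
If $f=\sum_\alpha f_\alpha Z^\alpha$, then
\begin{equation}\label{gram}
\text{the coefficient of }Z^\alpha\bar Z^\beta\text{ in }\rho_F\text{ is }
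\langle f_\alpha,\overline{f_\beta}\rangle_\ell\qquad(\alpha\ne0,\ \beta\ne0).
\end{equation}
We call the terms with $\alpha\neq 0$ and $\beta\ne0$ \emph{mixed}. A subspace of
$\C^m$ is \emph{isotropic} if $\langle a,\bar b\rangle_\ell=0$ for all $a,b$ in
it. Such a subspace meets $\{a_1=\dots=a_\ell=0\}$ only at $0$, so its dimension
is at most $\ell$.

Give $z,\bar z$ weight $1$ and $w,\bar w$ weight $2$, and let
$\delta_t(z,w)=(tz,t^2w)$ for $t>0$. The \emph{leading part} of a nonzero real
analytic germ $u$ at $0$ is the sum $P$ of its terms of lowest weight $d$. As
$t\to0$, we have $t^{-d}u\circ\delta_t\to P$, both coefficientwise and uniformly
on compact sets.

After a local holomorphic change of coordinates, Taylor's formula gives $M_\ell$
the usual form
\begin{equation}\label{M}
\Im w=|z|_\ell^2+r(z,\Re w),\qquad\text{where } t^{-2}r(tz,t^2s)\to0
\text{ as } t\to0 \text{ for each } (z,s).
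\end{equation}

The next lemma is a form of the reduction in \cite{HZZ}, with a different proof.

\begin{lemma}\label{leading}
Let $M_\ell$ be given by \eqref{M}, and let $F=(f,g)$ be holomorphic near $0$.
Suppose that the germ $\rho_F$ is nonzero and vanishes on $M_\ell$. Then its
leading part $P$ vanishes on $H^n_\ell$, and $P=\rho_G$ for some holomorphic
polynomial map $G:\C^n\to\C^m\times\C$, $m\ge\ell$.
\end{lemma}

\begin{proof}
Let $d$ be the weight of $P$, and put $u_t=t^{-d}\rho_F\circ\delta_t$. Given
$Z=(z,w)\in H^n_\ell$, let $Z_t=\big(z,\,w+it^{-2}r(tz,t^2\Re w)\big)$. Then
$\delta_tZ_t\in M_\ell$ and $Z_t\to Z$. Hence $P(Z)=\lim u_t(Z_t)=0$.

For a real-valued series $u=\sum u_{\alpha\beta}Z^\alpha\bar Z^\beta$, let $A(u)$
be the finite Hermitian matrix $(u_{\alpha\beta})_{1\le|\alpha|,|\beta|\le d}$.
Since $u_t=|t^{-d/2}f\circ\delta_t|_\ell^2-\Im(t^{-d}g\circ\delta_t)$, formula
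\eqref{gram} shows that $A(u_t)$ is a Gram matrix for a Hermitian form with
$\ell$ negative squares. So $A(u_t)$ has at most $\ell$ negative eigenvalues. By
continuity of eigenvalues, so does its limit $A(P)$.

Diagonalizing $A(P)$, we write the sum of the mixed terms of $P$ as
$\sum_j\pm|\phi_j|^2$, with holomorphic polynomials $\phi_j$ and at most $\ell$
minus signs. After reordering and inserting zero components, this sum is
$|\phi|_\ell^2$. The rest of $P$ is real and has no mixed terms, so it equals
$-\Im\psi$ for a holomorphic polynomial $\psi$. Take $G=(\phi,\psi)$.
\end{proof}

\section{A basic lemma on polynomial maps}

The following lemma could be deduced from \cite{BH}. We prove it directly.

\begin{lemma}\label{poly}
Let $0<\ell\le\frac{n-1}2$, and let $G=(\phi,\psi):\C^n\to\C^m\times\C$ be a
holomorphic polynomial map. Suppose that $\rho_G$ vanishes on $H^n_\ell$ but not
identically. Then $\rho_G=b\rho$, where $b$ is a real polynomial whose
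restriction to $H^n_\ell$ is a nonzero constant.
\end{lemma}

\begin{proof}
The functions $\Re z,\Im z,\Re w,\rho$ form a system of real polynomial
coordinates on $\C^n$. Hence
\[
\rho_G=b\rho^k,
\]
where $k\ge1$ and $b=b(Z,\bar Z)$ is a real polynomial with $b\not\equiv0$ on
$H^n_\ell$. Fix $p=(z_0,w_0)\in H^n_\ell$ with $b(p,\bar p)\ne0$. Fix also an
isotropic subspace $V\subset\C^{n-1}$ of dimension $\ell$ and a linear
isomorphism $v:\C^\ell\to V$. The affine map
\[
\gamma(x)=\big(z_0+v(x),\ w_0+2i\langle v(x),\bar z_0\rangle_\ell\big),
\qquad x\in\C^\ell,
\]
takes its values in $H^n_\ell$. Let $S$ be the space of polynomials in $x$ spanned
by $1$ and the components of $\phi\circ\gamma$, and put
$\beta(x)=b(\gamma(x),\bar p)$. This is a holomorphic polynomial with
$\beta(0)\neq0$.

\medskip\noindent
{\bf Step 1:} \emph{$\dim S\le\ell+1$.}
We have $\rho_{G\circ\gamma}\equiv0$. By \eqref{gram}, applied in the variable
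$x$, the coefficients of the non-constant monomials in $\phi\circ\gamma$ span an
isotropic subspace of $\C^m$. Thus $\phi\circ\gamma-\phi(p)$ takes its values in
a space of dimension at most $\ell$, and the bound follows.

\medskip\noindent
{\bf Step 2:} \emph{$\beta\lambda^k\in S$ for every complex affine function
$\lambda$ on $\C^\ell$.}
Replace $\bar Z$ by an independent variable $\zeta\in\C^n$ in $\rho_G=b\rho^k$:
\begin{equation}\label{polar}
\langle\phi(Z),\bar\phi(\zeta)\rangle_\ell-\frac{\psi(Z)-\bar\psi(\zeta)}{2i}
=b(Z,\zeta)\,\rho(Z,\zeta)^k .
\end{equation}
Here $\bar\phi,\bar\psi$ have the conjugate coefficients, and
$\rho(Z,\zeta)=\langle z,\zeta'\rangle_\ell-(w-\zeta_n)/2i$ for
$\zeta=(\zeta',\zeta_n)$. Substitute $Z=\gamma(x)$ and
$\zeta=\bar p+t(\xi,\eta)$, with $(\xi,\eta)\in\C^{n-1}\times\C$ and $t\in\C$.
Since $\rho(\gamma(x),\bar p)=0$, we get
\[
\rho(Z,\zeta)=t\lambda(x),\qquad
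\lambda(x)=\langle z_0+v(x),\xi\rangle_\ell+\frac{\eta}{2i}.
\]
Every affine function $\lambda$ arises in this way, because $v$ is injective and
$\langle\cdot,\cdot\rangle_\ell$ is non-degenerate on $\C^{n-1}$. Now compare the
coefficients of $t^k$ in \eqref{polar}. On the right we get $\beta\lambda^k$. On
the left we get an element of $S$, since $k\ge1$ and $\psi(Z)$ does not involve
$t$.

\medskip\noindent
{\bf Step 3:} \emph{$\beta$ is constant and $k=1$.}
By Steps 1 and 2, the $\ell+1$ linearly independent polynomials
\[
\beta,\ \beta x_1^k,\ \dots,\ \beta x_\ell^k
\]
form a basis of $S$. As $1\in S$, the polynomial $\beta$ divides $1$, so it is
constant. Step 2 then shows that $(1+x_1)^k$ is a linear combination of
$1,x_1^k,\dots,x_\ell^k$. Hence $k=1$.

\medskip\noindent
{\bf Step 4:} \emph{$b$ is constant on $H^n_\ell$.}
The vector fields
$L_j=\frac{\p}{\p z_j}+2i\epsilon_j\bar z_j\frac{\p}{\p w}$, $1\le j\le n-1$, are
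tangent to $H^n_\ell$. The equation $d\beta(0)=0$ says that
$\sum_ja_j(L_jb)(p)=0$ for all $a\in V$. The isotropic subspaces $V$ of dimension
$\ell$ span $\C^{n-1}$. Indeed, if $e_1,\dots,e_{n-1}$ is the standard basis, we
may take
\[
V=\operatorname{span}\{e_j\pm e_{\sigma(j)}:\ 1\le j\le\ell\}
\]
with any signs and any injection
$\sigma:\{1,\dots,\ell\}\to\{\ell+1,\dots,n-1\}$. Therefore $L_jb=0$ for all $j$
at every point of $H^n_\ell$ where $b\ne0$, and by density on all of $H^n_\ell$.
Since $b$ is real, it is also annihilated on $H^n_\ell$ by the $\bar L_j$, and
hence by $[L_1,\bar L_1]=2i\big(\frac{\p}{\p w}+\frac{\p}{\p\bar w}\big)$. These
fields span the complexified tangent bundle of the connected manifold $H^n_\ell$.
So $b$ is constant there, and the constant is $b(p,\bar p)\neq0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose coordinates as in \eqref{M}, and write $F=(f,g)$. The real analytic
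function $\rho_F$ is the pull-back of the defining function of $H^N_\ell$. It
vanishes on $M_\ell$, and its germ at $0$ is nonzero because $U$ is connected and
$F(U)\not\subset H^N_\ell$. By Lemmas \ref{leading} and \ref{poly}, its leading
part is $b\rho$, where $c:=b(0)\ne0$. The terms of lowest weight in $b\rho$ make
up $c\rho$, and $b\rho$ is weighted homogeneous, so $b\rho=c\rho$. Thus
\begin{equation}\label{final}
\rho_F=c\big(|z|_\ell^2-\Im w\big)+\text{terms of weight at least }3,
\qquad c\ne0 .
\end{equation}
In particular $\p\rho_F(0)=-\frac{c}{2i}\,dw\ne0$, so $F$ is CR transversal at
$0$.

Finally, suppose that $dF_0(a)=0$ for some $a\in\C^n$. Then $\p\rho_F(0)$
annihilates $a$, so $a_n=0$. By \eqref{gram} and \eqref{final},
\[
c\,\epsilon_ja_j
=\Big\langle df_0(a),\overline{\tfrac{\p f}{\p z_j}(0)}\Big\rangle_\ell=0,
\qquad 1\le j\le n-1 .
\]
Hence $a=0$. So $F$ is a holomorphic embedding near $0$, and its restriction to
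$M_\ell$ is a CR embedding there.
\end{proof}

\begin{remark}
The form of the target enters through \eqref{gram}. It cannot be dispensed with,
as \cite{HZZ} first showed by an example with $(n,N,\ell)=(4,5,1)$. Here is a
polynomial example for all $n$ and $\ell$ as in Theorem \ref{main}. On
$\C^n\times\C$, with coordinates $(y,\tau)$, let
\[
\tilde\rho=-\Im\tau-\Im(y_n\bar y_1)-|y_1|^4+\sum_{j=2}^{n-1}\epsilon_j|y_j|^2 .
\]
The hypersurface $\{\tilde\rho=0\}$ is Levi non-degenerate of signature $\ell$.
The map $F=(z_1,z_1z_2,\dots,z_1z_{n-1},z_1w,0)$ satisfies
$\tilde\rho\circ F=|z_1|^2\rho$. So it takes $H^n_\ell$, but no open subset of
$\C^n$, into $\{\tilde\rho=0\}$, and it is not CR transversal at $0$.
\end{remark}

\end{document}
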